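# Perfect shuffling with subquadratically many lazy swaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an exactly uniform random permutation of $n$ points is a product of $O(n^{2-\delta})$ independent lazy transpositions, for an absolute constant $\delta>0$. This proves a conjecture of Groenland, Johnston, Radcliffe and Scott, with a power saving. We also show that $t$ given points can be shuffled exactly with $t^{o(1)}n$ lazy transpositions when $n$ is large. Finally, we answer a question of Janzer, Johnson and Leader on shuffling all $t$-tuples at once.

## 1. Introduction

A *lazy swap* exchanges the contents of two given *sites* with a given probability. A *network* is a sequence of independent lazy swaps, and its *length* is the number of swaps. Among networks on $n$ sites, let

- $U(n)$ be the least length of one that produces a uniform permutation;
- $U_t(n)$ be the least length of one that sends one given ordered $t$-tuple of distinct sites to a uniform such tuple;
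- $U_t^{\rm all}(n)$ be the least length of a *$t$-shuffle*, meaning one that does this for every ordered $t$-tuple.

Fitzsimons [4] and Angel and Holroyd [1] asked for the value of $U(n)$. The elementary bounds are $\log_2 n!\le U(n)\le\binom n2$. Groenland, Johnston, Radcliffe and Scott [5] proved
$$U(n)\le\tfrac23\tbinom n2+O(n\log n),\qquad U_t(n)\le\big(\tfrac23t+O(1)\big)n+O_t(\log n),$$
and conjectured that $U(n)=o(n^2)$. To our knowledge these are the best previous upper bounds (see also [6]). The difficulty lies in exactness, since Czumaj [2] showed that $O(n\log n)$ swaps suffice for approximate uniformity.

Janzer, Johnson and Leader [8] proved $U_1^{\rm all}(n)=\Theta(n\log n)$ and $U_2^{\rm all}(n)=O(n\log^2n)$. They asked whether $U_t^{\rm all}(n)=O(n^{1+\varepsilon})$ for all fixed $t$ and $\varepsilon>0$.

We prove the conjecture and answer the question.

**Theorem 1.** *There is an absolute constant $\delta>0$ such that $U(n)=O(n^{2-\delta})$. More generally, $U_t(n)=O(t^{1-\delta}n)$ uniformly for $1\le t\le n$.*

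**Theorem 2.** *For every $\varepsilon>0$ there is $C\geq1$ such that $U_t(n)\le Ct^\varepsilon n$ whenever $n\ge t^C$.*

**Theorem 3.** *For every $\varepsilon>0$ there is $C\geq1$ such that $U_t^{\rm all}(n)\le(2t)^Cn^{1+\varepsilon}$ for all $1\le t\le n$.*

Our $\delta$ is extremely small, and the true order of $U(n)$ remains open.

**Outline.** We encode the law of $t$ particles by a polynomial $P$, where $P=1$ means uniform. Suppose a cheap network gives $P=1$ up to errors of degree at least $s$. Take many copies as the rows of an array, and apply an $r$-shuffle to each column. A term of degree below $(r+1)s$ involves at most $r$ rows. In those degrees the columns are therefore fully shuffled, which multiplies the polynomials of the rows.

Errors can then be cancelled by inserting complex powers of $P$. Sections 4 and 5 realise such powers by genuine but expensive networks. Section 6 makes the expensive parts so rare that their cost is negligible. Theorem 3 lets us take $r$ to be a small power of $t$, so boundedly many rounds remove all errors.

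Two ingredients come from earlier work. The real-rootedness of the hypergeometric generating polynomial [7] is used to split particles between two sets in [1, 4, 5]. Shuffling the columns of an array, in order to weaken what is required of its rows, is an idea from [5].

## 2. Gadgets

Write $(a)_j=a(a-1)\cdots(a-j+1)$, and let $e_j$ be the elementary symmetric polynomial. A *full shuffle* of $N$ sites is a network of length at most $\binom N2$ that permutes them uniformly. We use the standard bounds [5]
$$U_t(n)\le tn,\qquad U_t(n)\le U_{t-k}(n-k)+U_k(n).\tag{1}$$

Fix $t\ge1$, and give each site $v$ a variable $\xi_v$. For power series, $P\equiv_sQ$ means agreement in all total degrees below $s$. We abbreviate $\equiv_{t+1}$ to $\equiv$.

If $P$ is multi-affine and $S$ is a set of sites, $P(S)$ denotes the value of $P$ at the indicator vector of $S$. For multi-affine polynomials, $P\equiv_s Q$ holds exactly when $P(S)=Q(S)$ for all $|S|<s$. A network $\mathcal N$ with random permutation $\sigma$ acts on polynomials by
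$$\mathcal N[P]=\mathbb E\,P\big((\xi_{\sigma(v)})_v\big).$$

**Definition.** A *register* is a set of $t$ sites. A *gadget* of *size* $W$ is a network on $W$ sites, together with an input register and a set $V$ of *outputs*. Sites untouched by the network count towards $W$. The gadget is *closed* if all its sites are outputs.

A gadget *realises* a real multi-affine polynomial $P$ on $V$ if the following holds. Place any $k\le t$ particles on distinct sites of the input register, and leave all other sites empty. Then the final set $X$ of occupied sites satisfies
$$\Pr(S\subseteq X)=\frac{(k)_{|S|}}{(W)_{|S|}}\,P(S)\qquad(S\subseteq V,\ |S|\le t).$$

This depends only on $P$ modulo $\equiv$. Appending a network $\mathcal N$ on the outputs replaces $P$ by $\mathcal N[P]$. Removing a site from $V$ sets its variable to $0$. A closed gadget realising $1$ sends $t$ particles to a uniform $t$-set. By (1), such a gadget exists with any size $W\ge t$ and length at most $tW$.

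### Splitters and products

Call a real sequence $\pi_0=1,\pi_1,\dots,\pi_t$ *admissible* if all roots $p_1,\dots,p_t$ of
$$f_\pi(p)=\sum_{j=0}^t(-1)^j\binom tj\pi_jp^{t-j}$$
lie in $[0,1]$. Its *splitter* acts on two disjoint registers, the second initially empty. It fully shuffles the first register, then swaps the $i$th sites of the two registers with probability $p_i$, for each $i$. Its length is at most $t^2$.

Any $j$ specified particles all move to the second register with probability $e_j(p_1,\dots,p_t)/\binom tj=\pi_j$. So if $K$ of the $k$ particles move, then for $j+l\le t$,
$$\mathbb E\,(K)_j(k-K)_l=(k)_{j+l}\sum_i(-1)^i\binom li\pi_{j+i}.\tag{2}$$
We will combine this with the Chu–Vandermonde identity, valid for all complex $w$:
$$\sum_i(-1)^i\binom li\frac{(w)_{j+i}}{(W)_{j+i}}=\frac{(w)_j(W-w)_l}{(W)_{j+l}}.\tag{3}$$

Let $N\ge t$ and $W-N\ge t$, and take $\pi_j=(N)_j/(W)_j$. Comparing coefficients shows that $f=f_\pi$ satisfies
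$$af''+bf'+t(W-t+1)f=0,\tag{4}$$
where $a=p(1-p)$ and $b=N-Wp-(t-1)(1-2p)$. This is the differential equation of the Jacobi polynomial of degree $t$ for the weight $p^{N-t}(1-p)^{W-N-t}$ on $[0,1]$. Hence $f$ has $t$ simple roots in $(0,1)$ [9], and $\pi$ is admissible.

**Lemma 4.** *Suppose gadgets on disjoint sites have sizes $W_1,W_2$ and realise $P_1,P_2$. With at most $t^2$ further swaps, they combine into a gadget of size $W_1+W_2$ realising $P_1P_2$.*

*Proof.* Apply the splitter for $\pi_j=(W_2)_j/(W_1+W_2)_j$ to the two input registers, then run both gadgets. By (2) and (3),
$$\mathbb E\,\frac{(k-K)_l}{(W_1)_l}\frac{(K)_j}{(W_2)_j}=\frac{(k)_{j+l}}{(W_1+W_2)_{j+l}}.\qquad\square$$

### Closing a gadget

The inclusion probabilities $G_S=\Pr(S\subseteq X)$ of a random $k$-set satisfy
$$\sum_{v\notin S}G_{S\cup\{v\}}=(k-|S|)G_S\qquad(|S|<t).\tag{5}$$
We use the following **extension principle**. If numbers $(G_S)_{|S|\le t}$ satisfy (5) and are invariant under permutations of the sites outside $V$, then they are determined by $k$ and the values with $S\subseteq V$. This follows by induction on $|S\setminus V|$, since the terms of (5) with $v\notin V$ are all equal.

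Let $\Lambda=\sum_v(1-\xi_v)\,\partial/\partial\xi_v$. Call a power series $P$ *balanced* if $\Lambda P\equiv_t0$.

**Lemma 5.** *A polynomial realised by a closed gadget is balanced. If any gadget realises a balanced $P$, then appending a full shuffle of its non-outputs gives a closed gadget realising $P$, now regarded as a polynomial on all sites.*

*Proof.* For multi-affine $P$ we have $(\Lambda P)(S)=\sum_{v\notin S}\big(P(S\cup\{v\})-P(S)\big)$. So $P$, regarded on all $W$ sites, is balanced exactly when the numbers $(k)_{|S|}P(S)/(W)_{|S|}$ satisfy (5) for all $k\le t$. This gives the first claim. For the second, apply the extension principle to these numbers and to the actual inclusion probabilities. $\square$

### Perturbing a splitter

Call a real sequence $\mu_0,\dots,\mu_t$ *$N$-small* if $\mu_0=1$ and $|\mu_i|\le(100t^2\sqrt N)^{-i}$ for all $i$. Put $\hat\mu_j=\sum_i\binom ji\mu_i$. Let $\mathcal L_\mu$ be the linear functional on polynomials in $M$ of degree at most $t$ defined by $\mathcal L_\mu(M-1)^i=\mu_i$. Thus $\mathcal L_\mu M^j=\hat\mu_j$.

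**Lemma 6.** *Let $N\ge4t^2$ and $W\ge4N$ be integers, and let $\mu$ be $N$-small. For $\pi_j=\hat\mu_j(N)_j/(W)_j$, the polynomial $f_\pi$ has $t$ simple roots in $[0,2N/W]$.*

*Proof.* Put $q=N/W$. Let $f$ be the unperturbed polynomial in (4), with roots $p_1,\dots,p_t$. Its top coefficients give
$$\sum_l(p_l-q)^2=\frac{t(t-1)q(1-q)}{W-1}\le\frac{t^2q^2}N.$$
Hence $|p_l-q|\le tq/\sqrt N\le q/2$. At a root we therefore have $a\ge q/4$ and $|b|\le2t\sqrt N$. Equation (4) and its derivative
$$af'''+(a'+b)f''+(t-1)(W-t+2)f'=0$$
then give $|f''/f'|\le8t\sqrt N/q$ and $|f'''/f'|\le100t^2N/q^2$ at that root. Consequently
$$\sum_{i\ne l}\frac1{(p_l-p_i)^2}=\Big(\frac{f''(p_l)}{2f'(p_l)}\Big)^2-\frac{f'''(p_l)}{3f'(p_l)}\le\frac{50t^2N}{q^2}.$$
So the roots are more than $2\kappa$ apart, where $\kappa=q/(15t\sqrt N)$.

Now
$$f_\pi(p)=\mathcal L_\mu\prod_l(p-Mp_l)=f(p)\sum_i\mu_i\,e_i\Big(\frac{-p_1}{p-p_1},\dots,\frac{-p_t}{p-p_t}\Big).$$
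At $p=p_l\pm\kappa$, each argument of $e_i$ has modulus at most $23t\sqrt N$. The last sum then differs from $1$ by at most $(1+0.23/t)^t-1<1$. Thus $f_\pi$ changes sign on each of the $t$ disjoint intervals $[p_l-\kappa,p_l+\kappa]\subseteq[0,2q]$. $\square$

**Corollary 7.** *Let $N\ge4t^2$ be an integer and let $\mu$ be $N$-small.*

*(a) Let $h\ge1$ and let $W\ge4hN$ be an integer. There is a gadget of size $W$ and length at most $N^2$, with $N$ outputs, realising $P(S)=h^{|S|}\hat\mu_{|S|}$ for $|S|\le t$. Its swap probabilities depend continuously on $\mu$. When $h=1$, we have $P\equiv\sum_i\mu_ie_i(\xi)$.*

*(b) The sequence $\hat\mu_j(N)_j/(2N)^j$ is admissible.*

*Proof.* Multiplying $\pi_j$ by $h^j$ multiplies the roots by $h$, so $h^j\hat\mu_j(N)_j/(W)_j$ is admissible. For (a), use its splitter to move particles into a block of $N$ empty sites, then fully shuffle the block. For (b), multiply the roots in Lemma 6 by $W/(2N)$ and let $W\to\infty$. $\square$

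## 3. Proof of Theorem 3

The idea is to perform one large shuffle only approximately, and then repair the few statistics that matter by a fixed point argument.

**Lemma 8.** *Let $B\ge2$ and $n\ge n_0:=20Bt^2(t+1)^B$. Partition $n$ sites into blocks $J_1,\dots,J_B$ whose sizes differ by at most one. Then*
$$U_t^{\rm all}(n)\le U_t^{\rm all}(\lfloor n/2\rfloor)+U_t^{\rm all}(\lceil n/2\rceil)+\sum_{\beta=1}^BU_t^{\rm all}(|J_\beta|)+O(tn\log n).$$

*Proof.* **A gadget with parameters.** Let $V=J_1\cup\dots\cup J_{B-1}$. Let $E$ be the set of $g\in\mathbb Z_{\ge0}^{B-1}$ whose coordinate sum $|g|$ lies in $[1,t]$, so that $|E|\le(t+1)^{B-1}$. Put $\rho=n^{-3t}$ and let $y\in[-\rho,\rho]^E$.

For each $g\in E$, apply Corollary 7(a) with $N=4t^2$, $W=16t^2$ and $h=1$. Take $\mu_0=1$, $\mu_{|g|}=y_g$ and all other $\mu_i=0$. Keep only a set $S_g$ of $|g|$ outputs. Place these gadgets disjointly, with $g_\beta$ sites of $S_g$ in $J_\beta$ and all non-outputs in $J_B$.

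On the remaining sites use a closed gadget realising $1$, keeping only its outputs in $V$. Lemma 4 now gives a gadget $\mathcal G_y$ of size $n$ and length $O(tn)$, with output set $V$, that realises
$$P_y=\prod_{g\in E}\Big(1+y_g\prod_{v\in S_g}\xi_v\Big).$$
Let $A$ be its input register. Choose a set $I$ of $k=\lfloor n/2\rfloor$ sites disjoint from $A$.

**An ideal input.** Suppose $X_0$ is a uniform $k$-subset of $A^c$, and let $X$ be its image under $\mathcal G_y$. Given the permutation, $X$ is uniform in the complement of the image of $A$. By inclusion–exclusion, for $S\subseteq V$ with $|S|\le t$,
$$\Pr(S\subseteq X)=\frac{(k)_{|S|}}{(n-t)_{|S|}}\sum_{T\subseteq S}(-1)^{|T|}\frac{(t)_{|T|}}{(n)_{|T|}}P(T),\tag{6}$$
with $P=P_y$.

For an arbitrary random set $X$, the triangular system (6) defines a multi-affine polynomial $P=P^X$ on $V$ of degree at most $t$, with constant term $1$. This definition commutes with permutations of $V$. By Möbius inversion, changing the inclusion probabilities by at most $\eta$ changes each coefficient of $P^X$ by at most $n^{O(t)}\eta$.

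Identify all variables within each block of $V$, and let $\Phi(X)\in\mathbb R^E$ be the vector of nonconstant coefficients of $P^X$ after this identification. For the ideal input, these are coefficients of $\prod_g(1+y_g\xi^g)$. Hence
$$\|\Phi(X)-y\|_\infty\le(1+\rho)^{|E|}-1-|E|\rho\le\rho/2.$$

**An approximate input.** Instead, start from $X_0=I$ and apply swaps of probability $1/2$ inside $A^c$. Consider the vector
$$\phi_S=\Pr(S\subseteq X_0)-\frac{(k)_{|S|}}{(n-t)_{|S|}}\qquad(S\subseteq A^c,\ 1\le|S|\le t).$$
It sums to zero over the sets of each size, and initially $\|\phi\|_2^2\le n^t$. The swap with transposition $\tau$ replaces $\phi$ by $(\phi+\tau\phi)/2$.

On sets of a fixed size, $\sum_\tau(1-\tau)$ is the Laplacian of a Johnson graph on a ground set of size $n-t$. Its least nonzero eigenvalue is $n-t$ [3]. Averaging over $\tau$ shows that some swap multiplies $\|\phi\|_2^2$ by at most $1-1/n$. So, for any constant $c$, a network of length $O(ctn\log n)$ achieves $\|\phi\|_\infty\le n^{-ct}$.

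Let $X_y$ be the image of this $X_0$ under $\mathcal G_y$. Its inclusion probabilities of order at most $t$ are within $n^{-ct}$ of the ideal ones. For a large enough absolute constant $c$, we get $\|\Phi(X_y)-y\|_\infty\le\rho$ for all $y$. Thus $y\mapsto y-\Phi(X_y)$ maps the cube $[-\rho,\rho]^E$ continuously into itself. By Brouwer's theorem, we can fix $y$ with $\Phi(X_y)=0$.

**Completing the shuffle.** Append a $t$-shuffle of each $J_\beta$, and let $X$ be the final image of $I$. Then $P^X$ is symmetric within each block and $\Phi(X)=0$, so $P^X=1$. By (6) and (3),
$$\Pr(S\subseteq X)=(k)_{|S|}/(n)_{|S|}\tag{7}$$
for $S\subseteq V$ with $|S|\le t$. The extension principle gives (7) for all $|S|\le t$.

Finally, precede everything by $t$-shuffles of $I$ and $I^c$. Trace any ordered $t$-tuple backwards through the network. By (7), its pattern of membership in $I$ has the same law as for a uniform tuple. The inverse of a $t$-shuffle also sends every tuple of length at most $t$ to a uniform one. So, given the pattern, the two initial shuffles make the traced tuple uniform. The whole network is therefore a $t$-shuffle. $\square$

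To deduce Theorem 3, choose $B$ with $(2/3)^\varepsilon+(2/B)^\varepsilon<1$. For $n<n_0$, a full shuffle has length at most $n_0n$. In Lemma 8 the halves have size at most $2n/3$ and the blocks have size at most $2n/B$. Induction therefore gives $U_t^{\rm all}(n)\le Kn^{1+\varepsilon}$ with $K=\max(n_0,O_\varepsilon(t))$. This is at most $(2t)^C$ for a suitable $C=C(\varepsilon)$. $\square$

## 4. Complex densities

From now on $t$ is sufficiently large. Real parts and conjugates of polynomials are taken coefficientwise.

The polynomial $\prod_v(1+(\omega_v-1)\xi_v)$ takes the value $\prod_{v\in S}\omega_v$ at $S$. We think of it as describing independent sites with relative densities $\omega_v$. The next lemma allows slightly complex densities. It is important that the permitted angle does not depend on the number of sites.

**Lemma 9.** *Let $N\ge t^3$ be an integer. Let $(\omega_v)$ be at most $N$ nonzero complex numbers with $|\omega_v|\le N$ and $|\arg\omega_v|\le1/(4t)$. Then $\operatorname{Re}\prod_v(1+(\omega_v-1)\xi_v)$ is realised by a gadget of size $5N^6$ and length $O(N^2)$.*

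*Proof.* Put
$$\theta=\frac1{2t},\quad\omega=e^{i\theta},\quad q=\frac{1+i\tan\theta}2,\quad W=N^6,\quad w=qW=H\omega.$$
Then $w+\bar w=W$ and $W/2\le H\le W$.

**Step 1: the sequence $\pi_j=\operatorname{Re}[(w)_j/(W)_j]$ is admissible.** Define a linear functional on polynomials in $Z$ by $\mathcal KZ^j=(w)_j/(W)_j$ for $j\le t$. Checking on monomials gives
$$W\mathcal K[(Z-q)\varphi]=-\mathcal K[Z(1-Z)\varphi']\qquad(\deg\varphi<t).$$
Hence the numbers $b_j=\mathcal K(Z-q)^j$ satisfy $b_0=1$, $b_1=0$ and
$$(W-j)b_{j+1}=-j\big(q(1-q)b_{j-1}+(1-2q)b_j\big).$$
By induction, $|b_j|\le(2\sqrt{t/W})^j$. For real $p$ we have $|q-p|\ge1/(4t)$, so
$$\left|\frac{\mathcal K(Z-p)^t}{(q-p)^t}-1\right|\le\big(1+8t\sqrt{t/W}\big)^t-1<\frac12.$$

As $p$ runs from $0$ to $1$, the quantity $t\arg(q-p)$ increases from $1/2$ to $t\pi-1/2$. Consider the two endpoints and the $t-1$ points where it is a multiple of $\pi$. At these points $\operatorname{Re}(q-p)^t$ alternates in sign and has modulus at least $\cos(1/2)|q-p|^t$. So $(-1)^tf_\pi(p)=\operatorname{Re}\mathcal K(Z-p)^t$ also alternates in sign, and it has $t$ roots in $(0,1)$.

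**Step 2: correcting the moments.** In this step, series in $x$ are taken modulo $x^{t+1}$. We find real $N$-small sequences $\mu,\nu$ such that
$$\Big(\sum_j\frac{(w)_j\hat\mu_j}{H^j}\frac{x^j}{j!}\Big)\Big(\sum_j\hat\nu_j\frac{x^j}{j!}\Big)=e^{(1+\omega)x}.\tag{8}$$

Let $g(x)=e^{-\omega x}(1+x/H)^w=\sum_l g_lx^l$. As an analytic function, $g$ has modulus at most $e$ on $|x|=\sqrt H$. So $|g_l|\le\eta^l$, where $\eta=3/\sqrt H$. Put $\beta=N^{-2}$, and note that $\beta\ge16t^2\eta$.

The first factor in (8) equals $\mathcal L_\mu(1+Mx/H)^w=e^{\omega x}G(x)$, where
$$G(x)=\sum_jG_jx^j=\mathcal L_\mu\big[e^{\omega(M-1)x}g(Mx)\big].$$
Expanding gives $j!\,G_j=\omega^j\mu_j+\rho_j(\mu)$, with
$$\rho_j(\mu)=\sum_{l=1}^j(j)_l\,g_l\,\omega^{j-l}\,\mathcal L_\mu\big[(M-1)^{j-l}M^l\big].$$
On the box $|\mu_j|\le\beta^j$ $(1\le j\le t)$ we have
$$|\rho_j(\mu)|\le\sum_{l=1}^j(2t\eta)^l\beta^{j-l}\le\frac{\beta^j}{4t}.$$
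Since $\sin j\theta\ge1/(4t)$ for $1\le j\le t$, the affine map $\mu\mapsto\big(-\operatorname{Im}\rho_j(\mu)/\sin j\theta\big)_j$ sends the box into itself. Take $\mu$ to be a fixed point.

Then $G$ is real, $G_0=1$ and $|G_j|\le(2\beta)^j$. It follows that the $j$th coefficient of $1/G$ has modulus at most $(4\beta)^j$. Define $\nu$ by $1/G=\sum_j\nu_jx^j/j!$, so that $|\nu_j|\le(4t\beta)^j$. Both sequences are $N$-small. The second factor in (8) equals $e^x/G$, which proves (8).

**Step 3: the gadget.** Put $h=H/(2N)$. In a gadget of size $W$, first apply the splitter from Step 1. From each of its two registers, use the splitter of Corollary 7(b) to move particles into a separate block of $N$ sites. Fully shuffle each block, and take the two blocks as outputs. By (2) and (3), for subsets $S,S'$ of the respective blocks this gadget realises
$$P(S\cup S')=\operatorname{Re}\big(c_{|S|}\bar c_{|S'|}\big),\qquad c_j=h^j\frac{(w)_j\hat\mu_j}{H^j}.$$

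By Corollary 7(a), a gadget of size $2W$ with $N$ outputs realises $h^{|S|}\hat\nu_{|S|}$. Use Lemma 4 to adjoin two copies, one for each block. Match the sites of each block with the outputs of its copy, swap each matched pair with probability $1/2$, and keep only the two original blocks as outputs. Because $\nu$ is real, this replaces $c_j$ by
$$2^{-j}\sum_l\binom jl c_l\,h^{j-l}\hat\nu_{j-l}=\Omega^j,\qquad\Omega=\frac{h(1+\omega)}2,$$
where the equality is (8).

We have $\arg\Omega=1/(4t)$ and $\operatorname{Re}\Omega\ge N$. So each $\omega_v$ can be written as $a_v\Omega+a_v'\bar\Omega$ with $a_v,a_v'\ge0$ and $a_v+a_v'\le1$. Assign to each $v$ its own site in each block, and its own untouched empty site. Two lazy swaps put into one output the content of these three sites with probabilities $a_v$, $a_v'$ and $1-a_v-a_v'$, respectively. These outputs realise $\operatorname{Re}\prod_{v\in S}\omega_v$. The size is $5W$ and the length is $O(N^2)$. $\square$

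## 5. Realising complex powers

Put $R=t^{30}$. We view $[R]\times V$ as an array with $R$ rows, each a copy of $V$. A tensor product of polynomials means their product on disjoint sets of sites.

Let $\operatorname{diag}$ identify the variables in each column, so that $\xi_{(i,v)}\mapsto\xi_v$. For a power series $Q$ on $V$, define its *polarisation* $\operatorname{Pol}Q$ on $[R]\times V$ as follows. Delete the terms of degree above $t$, and replace each $\xi_v^j$ by $e_j(\xi_{(1,v)},\dots,\xi_{(R,v)})/\binom Rj$.

This is the unique column-symmetric multi-affine polynomial of degree at most $t$ with $\operatorname{diag}\operatorname{Pol}Q\equiv Q$. Fully shuffling every column sends a multi-affine $F$ to $\operatorname{Pol}(\operatorname{diag}F)$, modulo $\equiv$.

We need an elementary bound on power sums.

**Lemma 10.** *Let $b_1,\dots,b_l\in\mathbb C$ satisfy $|b_j|\le K^j$. There is a unique multiset $\{z_1,\dots,z_l\}$ with $\sum_iz_i^j=b_j$ for $1\le j\le l$. Moreover, $|z_i|\le2K$.*

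*Proof.* Newton's identities determine the $e_j(z)$ and give $|e_j(z)|\le K^j$ by induction. A monic polynomial with these coefficient bounds has no root of modulus above $2K$. $\square$

Suppose $P\equiv_s1$ with $1\le s\le t$, and define $P^w=\exp(w\log P)$. If $|w|\le2^s$, apply Lemma 10 with $b_j=0$ for $j<s$ and $b_j=w$ for $s\le j\le t$. Since $\log P$ has no terms of degree below $s$, we obtain
$$P(\xi)^w\equiv\prod_{i=1}^tP(z_i\xi),\qquad|z_i|\le4.\tag{9}$$

Call a polynomial $P$ on $m$ sites *$\Delta$-factorable* if
$$P\equiv\mathcal N\Big[\prod_v(1+d_v\xi_v)\Big]\tag{10}$$
for some network $\mathcal N$ of length at most $m^2$ and some complex numbers with $|d_v|\le\Delta$.

**Lemma 11.** *Let $D\ge5$ be an integer and let $L,m\le t^D$. Let $P$ be a $t^3$-factorable polynomial on a set $V$ of $m$ sites, with $P\equiv_s1$ and $1\le s\le t$. If $|w_1|,\dots,|w_L|\le2^{s-1}$, then*
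$$\operatorname{Re}\bigotimes_{l=1}^L\operatorname{Pol}(P^{w_l})$$
*is realised by a gadget whose size and length are at most $t^{15D}$.*

*Proof.* We add large positive constants to the densities so that Lemma 9 applies, and then remove their effect by interpolation.

**Interpolation.** Write $\xi^{(c)}=(\xi_v/(1+c\xi_v))_v$. From (10),
$$\mathcal N\Big[\prod_v\big(1+(c+zd_v)\xi_v\big)\Big]\equiv P(z\xi^{(c)})\prod_v(1+c\xi_v).\tag{11}$$
Modulo $\equiv$, the series $\log P(\xi^{(c)})$ is a polynomial in $c$ of degree less than $t$. Interpolate it at the nodes $c_\alpha=\alpha^2t^5$ for $1\le\alpha\le t$, and evaluate at $c=0$. This gives
$$\log P(\xi)\equiv\sum_{\alpha=1}^ta_\alpha\log P(\xi^{(c_\alpha)}),\tag{12}$$
where
$$|a_\alpha|=\prod_{\beta\ne\alpha}\frac{\beta^2}{|\beta^2-\alpha^2|}=\frac{2(t!)^2}{(t-\alpha)!\,(t+\alpha)!}\le2.$$
Let $z_{l\alpha1},\dots,z_{l\alpha t}$ be given by (9) for the exponent $a_\alpha w_l$.

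**The first $t^2$ rows of each array.** Take a copy of $V$ for each triple $(l,\alpha,i)$, and give its site $v$ the density $1+c_\alpha+z_{l\alpha i}d_v$. These densities have modulus at most $2t^7$. Their arguments have absolute value at most $8/t^2\le1/(4t)$. Apply Lemma 9 to all these sites together, with $N=t^{2D+2}$. Then apply $\mathcal N$ to each copy of $V$.

The result realises $\operatorname{Re}\bigotimes_lF_l$, where $F_l$ is a polynomial on $t^2$ rows. By (11), (9) and (12),
$$\operatorname{diag}F_l\equiv P^{w_l}\prod_v\prod_\alpha(1+c_\alpha\xi_v)^t.$$

**The other $R'=R-t^2$ rows.** Let
$$\psi(x)=\prod_\alpha(1+c_\alpha x)^{-t}=\sum_j\psi_jx^j.$$
Then $|\psi_j|\le(t\sum_\alpha c_\alpha)^j\le t^{9j}$. For $j\le t$, the real numbers $\mu_j=\psi_j/\binom{R'}j$ satisfy $|\mu_j|\le(t^{10}/R')^j$, so $\mu$ is $R'$-small. Corollary 7(a) gives a gadget of size $4R'$ with $R'$ outputs whose polynomial becomes $\psi$, modulo $\equiv$, when its variables are identified.

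Use Lemma 4 to adjoin one such gadget to each of the $Lm$ columns. Then fully shuffle every column. These operations have real coefficients, so they commute with $\operatorname{Re}$. The factors $\psi(\xi_v)$ cancel the unwanted factors in $\operatorname{diag}F_l$, and we obtain the required polynomial.

The size is at most $5N^6+4RLm$, and the length is $O(N^2+Lt^2m^2+LmR^2)$. Both are at most $t^{15D}$. $\square$

## 6. Raising the degree of exactness

Fix $0<\varepsilon\le1$. Let $C_0$ be the constant of Theorem 3 for $\varepsilon/60$, and put
$$\gamma=\frac{\varepsilon}{4C_0},\qquad r=\lfloor t^\gamma\rfloor.$$
Let $\mathcal C$ be the network on $R$ sites that fully shuffles the first $r$ sites and then applies a shortest $r$-shuffle. It is itself an $r$-shuffle. By Theorem 3, its length is at most $t^\varepsilon R$ for large $t$.

Call a real multi-affine polynomial $P$ on $m$ sites *$(s,\lambda,\Delta)$-good* if

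1. $P\equiv_s1$;
2. $P$ is realised by a closed gadget on these sites of length at most $\lambda m$;
3. $P$ is $\Delta$-factorable.

**Proposition 12.** *Let $D\ge5$ be an integer, and let $t$ be large in terms of $\varepsilon$ and $D$. Suppose $P$ is $(s,\lambda,\Delta)$-good on $m$ sites, where $t^2\le m\le t^D$, $r<s\le t$ and $\Delta\le t^3$. Put $s'=\min((r+1)s,t+1)$. Then there is an $(s',\lambda+Dt^\varepsilon+3,4\Delta)$-good polynomial on $m'$ sites, with $m\le m'\le t^{32D}$.*

*Proof.* Given multi-affine polynomials $F_1,\dots,F_R$ on a common set of sites, place them on the rows of an array and apply $\mathcal C$ independently to each column. Denote the result by $\mathcal C(F_1,\dots,F_R)$. It is symmetric in $F_1,\dots,F_r$. If every $F_i\equiv_s1$, then
$$\mathcal C(F_1,\dots,F_R)\equiv_{s'}\operatorname{Pol}(F_1\cdots F_R).\tag{13}$$
Indeed, a monomial of $\bigotimes_iF_i$ of degree below $(r+1)s$ involves at most $r$ rows. It has at most $r$ variables in each column, so $\mathcal C$ acts on it as a full shuffle would.

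**Construction.** Let $V$ be the set of sites of $P$. We define polynomials on $[R]^\ell\times V$. First let
$$Y_0=P,\qquad Y_\ell=\mathcal C(Y_{\ell-1},\dots,Y_{\ell-1}).$$
For $z\in\mathbb C$, let $\{z_1,\dots,z_r\}$ be the multiset determined by
$$\sum_{i=1}^rz_i^j=Rz^j-(R-r)\qquad(1\le j\le r).\tag{14}$$
By Lemma 10, $|z_i|\le4R\max(1,|z|)$. Define $T_1(z)=\operatorname{Pol}(P^{Rz})$ and, for $\ell\geq2$,
$$T_\ell(z)=\mathcal C\big(T_{\ell-1}(z_1),\dots,T_{\ell-1}(z_r),Y_{\ell-1},\dots,Y_{\ell-1}\big).$$
Our new polynomial is $P'=T_D(0)$.

**Exactness.** Define $Q_1(z)=T_1(z)$ and $Q_\ell(z)=\operatorname{Pol}(Q_{\ell-1}(z)^R)$. Each $Q_\ell(z)$ is a polynomial in $z$ with $Q_\ell(0)=1$, and its coefficient of $z^j$ has no terms of $\xi$-degree below $js$. This holds for $\ell=1$ and is preserved by products and polarisation. Hence
$$\log Q_\ell(z)\equiv_{s'}\sum_{j=1}^rz^jK_{\ell,j}$$
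for some series $K_{\ell,j}$ independent of $z$. By (14),
$$Q_\ell(z_1)\cdots Q_\ell(z_r)\,Q_\ell(1)^{R-r}\equiv_{s'}Q_\ell(z)^R.$$
Induction using (13) now gives $Y_\ell\equiv_{s'}Q_\ell(1)$ and $T_\ell(z)\equiv_{s'}Q_\ell(z)$ for all $\ell\ge1$. In particular, $P'\equiv_{s'}1$.

**$P'$ is real.** Conjugating $z$ conjugates the multiset in (14). The symmetry of $\mathcal C$ in its first $r$ arguments therefore gives $T_\ell(\bar z)=\overline{T_\ell(z)}$ by induction. Take $z=0$.

**$P'$ is balanced.** By Lemma 5, $P$ is balanced. Since $\Lambda$ is a derivation and commutes with permutations, being balanced is preserved by products, complex powers and networks. It is also preserved by $\equiv$. Finally, $\Lambda$ commutes with $\operatorname{diag}$ and preserves the column-symmetric multi-affine polynomials. On these, $\operatorname{diag}$ is injective in each degree. So polarisation preserves balance too, and $P'$ is balanced.

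**Realisation.** Unfolding the recursion gives
$$P'=\Gamma\Big[\bigotimes_{l=1}^L\operatorname{Pol}(P^{w_l})\otimes P^{\otimes(R^D-LR)}\Big].\tag{15}$$
Here $L=r^{D-1}\le t^D$, and $\Gamma$ is a network of length at most $Dt^\varepsilon R^Dm$. Since $s>t^\gamma$ and $t$ is large,
$$|w_l|\le(4R)^D\le2^{s-1}.$$

The polynomials $P$ and $P'$ are real, and $\Gamma$ commutes with $\operatorname{Re}$. So we may replace $\bigotimes_l\operatorname{Pol}(P^{w_l})$ in (15) by its real part. Realise that real part by Lemma 11. Use Lemma 4 to adjoin $R^D-LR$ copies of the closed gadget for $P$, and append $\Gamma$.

The resulting gadget realises $P'$ and has at most $t^{15D}$ non-outputs. By Lemma 5, we can close it with at most $t^{30D}=R^D$ further swaps. Its size $m'$ satisfies $R^Dm\le m'\le t^{32D}$. Its length is at most
$$R^D(\lambda m+t^2)+t^{15D}+Dt^\varepsilon R^Dm+R^D\le(\lambda+Dt^\varepsilon+3)m'.$$

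**Factorability.** By (9), $\operatorname{Pol}(P^{w_l})$ is obtained, modulo $\equiv$, by fully shuffling the columns of an array with $t$ rows $P(z_i\xi)$ and $R-t$ rows equal to $1$. Here $|z_i|\le4$. Each $P(z_i\xi)$ has the form (10), with $z_id_v$ in place of $d_v$.

Substitute these representations into (15), and use the coefficient $0$ on the sites added by closing. This represents $P'$ in the form (10), with coefficients of modulus at most $4\Delta$. The network has length at most
$$R^Dm^2+LmR^2+Dt^\varepsilon R^Dm\le(m')^2.\qquad\square$$

## 7. Proofs of Theorems 2 and 1

*Proof of Theorem 2.* We may assume $\varepsilon\le1$. By (1), we may also assume that $t$ is large in terms of $\varepsilon$.

We first construct a good polynomial on $m=t^2$ sites. Fully shuffle the input register $A$, then apply an $r$-shuffle to all $m$ sites. By Theorem 3, this network $\mathcal N$ can be taken to have length at most $2t^\varepsilon m\le m^2$. As a closed gadget it realises some $P\equiv_{r+1}1$.

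Define $\omega_v=0$ for $v\notin A$, and define the other $\omega_v$ by
$$\prod_{v\in A}(1+\omega_vx)=\sum_{j=0}^t\binom mjx^j.$$
As in Lemma 10, $|\omega_v|\le2m$. Fully shuffling $A$ turns $\prod_v(1+(\omega_v-1)\xi_v)$ into the polynomial with value $(m)_{|S|}/(t)_{|S|}$ at $S\subseteq A$ and value $0$ at other sets. This is exactly the polynomial realised by that full shuffle alone. Hence $P\equiv\mathcal N[\prod_v(1+(\omega_v-1)\xi_v)]$, and $P$ is $(r+1,2t^\varepsilon,3t^2)$-good.

Apply Proposition 12 repeatedly, with $D=5,\ 5\cdot32,\ 5\cdot32^2,\dots$. Since $r+1>t^\gamma$, we reach $s=t+1$ within $\lceil1/\gamma\rceil$ steps. This number depends only on $\varepsilon$, so for large $t$ the condition $\Delta\le t^3$ holds throughout. We obtain a closed gadget realising $1$, of some size $m_*\in[t^2,t^{C_1}]$ and length at most $C_1t^\varepsilon m_*$, where $C_1=C_1(\varepsilon)$.

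Let $n\ge t^{C_1+1}$, and write $n=am_*+b$ with $m_*\le b<2m_*$. By Lemma 4, combine $a$ copies of this gadget with a closed gadget of size $b$ and length at most $tb\le2n$ that realises $1$. The result sends its input register to a uniform $t$-subset of the $n$ sites. Preceding it by a full shuffle of the register makes the order uniform as well. The total length is $O_\varepsilon(t^\varepsilon n)$. $\square$

*Proof of Theorem 1.* Let $C$ be the constant of Theorem 2 for $\varepsilon=1/2$, and put $\delta=1/(2C)\le1/2$. We prove $U_t(n)\le3Ct^{1-\delta}n$ by induction on $t$, starting from $U_0=0$.

Let $k=\lfloor t^{1/C}\rfloor$, so that $k\ge t^{1/C}/2$ and $n\ge k^C$. Theorem 2 and concavity give
$$U_k(n)\le Ck^{1/2}n\le\sqrt2\,Ck\,t^{-\delta}n\le3C\big(t^{1-\delta}-(t-k)^{1-\delta}\big)n.$$
The second bound in (1) completes the induction. Taking $t=n$ gives $U(n)\le3Cn^{2-\delta}$. $\square$
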